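\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{construction}{Construction}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}

\begin{document}

\title{Ramsey tournaments: from majority votes to sign rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Motivated by the use of majority votes to construct Ramsey tournaments,
  we study tournaments and graphs whose edges are decided by the sign of an
  inner product in $\R^d$. A 2005 theorem of Alon, Pach, Pinchasi,
  Radoi\v{c}i\'c, and Sharir gives a transitive subtournament
  (respectively, a clique or independent set) on $n^{\Omega(1/d)}$ of the
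  $n$ vertices. We prove that the true exponent is $d^{-2/3}$, up to a
  factor of $O((\log d)^{1/3})$. Along the way, we obtain a sharp bound for
  nearly monochromatic rectangles in matrices of low sign rank.
\end{abstract}

\section{Introduction}

Every $n$-vertex graph has a clique or independent set of order $\log n$,
and every $n$-vertex tournament has a transitive subtournament of that
order \cite{ErdMos, ErdSze}. Random examples show that no more can be
guaranteed. When the edges are produced by a simple rule, however, the
guarantee often jumps to a power of $n$. The best such power is called the
Erd\H{o}s-Hajnal exponent \cite{ErdHaj} of the class, and it measures how
well rules of that kind can imitate randomness.

One natural rule is majority voting. Loh \cite{Loh} proposed building
Ramsey tournaments from $k$-tuples of integers, by letting the $k$
coordinates vote on the direction of each edge. This led him to his problem
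on color-avoiding paths, later taken up by Gowers and Long \cite{GowLon}.
For tournaments given by the majority of $k$ linear orders, Milans,
Schreiber, and West \cite{MilSchWes} showed that the exponent is positive
and at most $O(\log\log k/\log k)$. Shapira and Yuster \cite{ShaYus}
recently proved that it is $\Omega(1/k)$, and conjectured that this is the
correct order.

If each coordinate takes $\ell$ values, then the net vote
$\sum_i \operatorname{sgn}(y_i-x_i)$ is an inner product of two vectors in
$\R^{k\ell}$, one determined by $x$ and the other by $y$. This paper treats
all rules of that form.

\begin{definition}
  A tournament has \textbf{sign rank} at most $d$ if each vertex $v$ can be
  assigned vectors $a_v,b_v\in\R^d$ so that, for all $u\ne v$, the number
  $\ip{a_u}{b_v}$ is positive when $\overrightarrow{uv}$ is an edge, and
  negative otherwise. The definition for graphs is the same, with $uv$ in
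  place of $\overrightarrow{uv}$.
\end{definition}

Sign rank is a basic parameter in geometry, learning theory, and
communication complexity. By linearization, it covers every graph defined
by one polynomial inequality. For instance, intersection graphs of balls in
$\R^d$ have sign rank $d+O(1)$. Tournaments of low sign rank also serve as
models of pairwise preferences \cite{RajVeeMir}.

\begin{problem}
  \label{prb:main}
  Let $t_d(n)$ be the largest integer $t$ such that every $n$-vertex
  tournament of sign rank at most $d$ has a transitive subtournament on $t$
  vertices. Define $g_d(n)$ likewise for cliques or independent sets in
  graphs. How do the exponents of $t_d(n)$ and $g_d(n)$ depend on $d$?
\end{problem}

Alon, Pach, Pinchasi, Radoi\v{c}i\'c, and Sharir \cite{APPRS} proved that a
rank-$d$ matrix with no zero entry has a submatrix of constant sign on a
$2^{-d-1}$ fraction of its rows and columns. By recursion, both functions
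are at least $n^{\Omega(1/d)}$. The exponential loss in their bipartite
theorem is unavoidable, so this argument cannot give more. Later bounds for
semialgebraic graphs \cite{TidYu} and algebraic graphs \cite{SudTomAlg}
also have exponents inversely proportional to the dimension. In the other
direction, the best bound on the exponent that we know of is
$O(\log\log d/\log d)$, which comes from random examples on $d$ vertices.

Our main result shows that neither bound is the truth, and locates the
exponent up to a factor of $O((\log d)^{1/3})$. Throughout, logarithms are
natural and implied constants are absolute.

\begin{theorem}
  \label{thm:main}
  There are constants $c,C>0$ such that for all $d\ge2$ and $n\ge e^d$,
  \[
    n^{c\,d^{-2/3}(\log d)^{-1/3}} \le t_d(n) \le n^{C d^{-2/3}} .
  \]
  The lower bound holds for every $n$, and the same statements hold for
  $g_d(n)$.
\end{theorem}

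When $n\le e^d$, the bound $n^{\Omega(1/d)}$ is only a constant. In most of
this range our estimates match, with no logarithmic gap.

\begin{theorem}
  \label{thm:middle}
  If $d\ge 2$ and $\sqrt d\,(\log d)^{3/2}\le\log n\le d$, then both
  $t_d(n)$ and $g_d(n)$ are
  \[
    \exp\left(\Theta\left(\frac{(\log n)^{2/3}}{d^{1/3}}\right)\right).
  \]
\end{theorem}

In particular, a graph of sign rank $d$ on $2^d$ vertices has a clique or
independent set of size $e^{\Omega(d^{1/3})}$. This cannot be deduced from
the VC-dimension: a random graph on $2^d$ vertices has VC-dimension at most
$d$, and its cliques and independent sets have size $O(d)$.

The lower bounds rest on a bipartite theorem, which says that the loss
$2^{-d}$ improves greatly once a few exceptional entries are allowed.

\begin{theorem}
  \label{thm:rect}
  Let $1\le L\le d$. Every real matrix of rank at most $d$ with no zero
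  entry has a submatrix, on at least an $e^{-210\sqrt{dL}}$ fraction of the
  rows and of the columns, in which all but at most an $e^{-L}$ fraction of
  the entries have the same sign. For large $d$ and $L\ge4\log d$, this is
  best possible apart from the constant $210$.
\end{theorem}

The exponent $2/3$ arises as follows. We split the vertex set recursively
to depth $h$, using Theorem \ref{thm:rect} with $L$ of order $h$. We then
remove the exceptions from all $h$ levels at once, losing a single factor
of $d^{O(d)}$. This produces $2^h$ parts at a total loss of
$\exp(O(h\sqrt{dh}+d\log d))$, and the best choice of $h$ is about
$d^{1/3}$. The matching constructions bring us back to majority votes, as
explained in Section \ref{sec:majority}.

\section{Analysis}

We prove the lower bounds in Sections \ref{sec:margin}--\ref{sec:ramsey},
and the upper bounds in Section \ref{sec:construction}. For a matrix $M$
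indexed by $X\times Y$, we write $\E M$ for its average entry. Averages and
$L^2$-norms over $X$ and $Y$ use the uniform probability measure unless
stated otherwise. The \emph{density} of a rectangle $X'\times Y'$, or of
the corresponding submatrix, is $|X'||Y'|/(|X||Y|)$.

\subsection{Margins and Grothendieck's theorem}
\label{sec:margin}

We use two norms on matrices. The first is
\[
  \|M\|=\max\big\{\E[M(x,y)f(x)g(y)] \;:\; f:X\to\{\pm1\},\ g:Y\to\{\pm1\}\big\}.
\]
The maximum is unchanged if $f$ and $g$ take values in $[-1,1]$. The second
is $\gamma_2(M)$, the minimum of $\max_x|u_x|\cdot\max_y|w_y|$ over all
factorizations $M(x,y)=\ip{u_x}{w_y}$ in a Euclidean space. It bounds every
entry in absolute value, and does not increase on passing to a submatrix.
Define the \emph{margin} of a nonzero matrix to be $\E M/\gamma_2(M)$,
which is at most $1$.

We need Grothendieck's theorem in its factorization form (see
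\cite{Pisier}); the real Grothendieck constant is less than $2$.

\begin{lemma}[Grothendieck]
  \label{lem:groth}
  For every real matrix $M$ on $X\times Y$, there are probability measures
  $p$ on $X$ and $q$ on $Y$ such that for all real functions $f$ and $g$,
  \[
    \big|\E[M(x,y)f(x)g(y)]\big|\le2\|M\|\,\|f\|_{L^2(p)}\|g\|_{L^2(q)} .
  \]
\end{lemma}

The next lemma shows that each constant factor of density buys an increase
of order $1/d$ in the margin. Sudakov and Tomon \cite{SudTom} used a
related density increment for zero-one matrices of low rank. Our entries
have no fixed scale, so we also allow progress to come from a drop in
$\gamma_2$.

\begin{lemma}
  \label{lem:increment}
  Let $M$ have rank at most $d$ and margin $\mu$, where
  $\frac1{8d}\le\mu\le\frac18$. Then $M$ has a submatrix, of some density
  $\rho>0$, whose margin is at least $\mu+\frac1{1024\rho d}$.
\end{lemma}

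\begin{proof}
  Scale so that $\gamma_2(M)=1$ and $\E M=\mu$. Let $N(x,y)=M(x,y)-\mu$ and
  $\kappa=\|N\|$. Then $\E N=0$, and $N$ has rank at most $2d$.

  Suppose first that $\kappa\ge\frac1{256d}$. Take signs $f,g$ attaining
  $\|N\|$. Since $\E N=0$,
  \[
    \kappa=2\E[N\mathbf 1_{f=g=1}]+2\E[N\mathbf 1_{f=g=-1}] .
  \]
  Thus some rectangle $R$ has $\E[N\mathbf 1_R]\ge\kappa/4$. If its density
  is $\rho$, then the average of $M$ on $R$ is at least
  $\mu+\kappa/(4\rho)$, while $\gamma_2$ is still at most $1$. This gives
  the required margin.

  Now suppose that $\kappa<\frac1{256d}$. Apply Lemma \ref{lem:groth} to
  $N$, and let $X_0=\{x:p(x)\le2/|X|\}$ and $Y_0=\{y:q(y)\le2/|Y|\}$. These
  contain at least half of $X$ and $Y$, respectively. The matrix
  $N_0=N\mathbf 1_{X_0\times Y_0}$ has rank at most $2d$, and satisfies
  $|\E[N_0fg]|\le4\kappa\|f\|_2\|g\|_2$ for all $f,g$. Its singular value
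  decomposition therefore has the form
  \[
    N_0(x,y)=\sum_i s_if_i(x)g_i(y),\qquad
    \|f_i\|_2=\|g_i\|_2=1,\quad 0\le s_i\le4\kappa,
  \]
  with at most $2d$ terms. The vectors $u_x=(\sqrt{s_i}f_i(x))_i$ and
  $w_y=(\sqrt{s_i}g_i(y))_i$ have mean squared length at most $8d\kappa$.
  Delete from $X_0$ and $Y_0$ all elements whose vector has squared length
  above $32d\kappa$. By Markov's inequality, at least a quarter of $X$ and
  a quarter of $Y$ remain.

  The resulting submatrix $M'$ of $M$ has density $\rho\ge\frac1{16}$, and
  \[
    \gamma_2(M')\le\mu+32d\kappa\le\frac14,
    \qquad
    \E M'\ge\mu-16\kappa\ge\mu-\frac1{16d}\ge\frac\mu2 .
  \]
  Its margin is at least $2\mu\ge\mu+\frac1{8d}\ge\mu+\frac1{128\rho d}$.
\end{proof}

To start the iteration we use a theorem of Forster \cite{Forster}. Vectors
in an $r$-dimensional space are in \emph{general position} if any $r$ or
fewer of them are linearly independent.

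\begin{lemma}[Forster]
  \label{lem:forster}
  Let $(a_x)_{x\in X}$ be in general position in $\R^r$, with $|X|\ge r$.
  There is an invertible linear map $A$ such that the vectors
  $u_x=Aa_x/|Aa_x|$ satisfy $\E_x\ip{u_x}{w}^2=1/r$ for every unit vector
  $w$.
\end{lemma}

\begin{lemma}
  \label{lem:margin}
  Let $(a_x)_{x\in X}$ and $(b_y)_{y\in Y}$ be vectors in $\R^d$, with the
  $a_x$ in general position and all $\ip{a_x}{b_y}\ne0$. Let
  $0<\tau\le\frac18$. Then there are a sign $\sigma$ and positive numbers
  $\alpha_x,\beta_y$ such that the matrix
  $\sigma\alpha_x\beta_y\ip{a_x}{b_y}$ has a submatrix with margin at least
  $\tau$ and density at least $e^{-1024d\tau}/(8192d^2)$.
\end{lemma}

\begin{proof}
  Work in the span of the $a_x$, which has dimension $r=\min\{d,|X|\}$, and
  replace each $b_y$ by its projection onto this span. Take $A$ and $u_x$
  from Lemma \ref{lem:forster}, and let $w_y$ be the unit vector in the
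  direction of $(A^{-1})^Tb_y$. Then $M(x,y)=\ip{u_x}{w_y}$ has the form
  $\alpha_x\beta_y\ip{a_x}{b_y}$, and $\gamma_2(M)\le1$. By Lemma
  \ref{lem:groth} and Cauchy-Schwarz,
  \[
    \frac1d\le\E[M^2]=\sum_{i=1}^r\E[M(x,y)u_x(i)w_y(i)]\le2\|M\| .
  \]
  Signs attaining $\|M\|$ divide $X\times Y$ into four rectangles, so one
  of them, say $R$, has $|\E[M\mathbf 1_R]|\ge\frac1{8d}$. As $|M|\le1$,
  the density of $R$ is at least $\frac1{8d}$. For a suitable sign
  $\sigma$, the matrix $\sigma M$ has margin at least $\frac1{8d}$ on $R$.

  Starting from this submatrix, apply Lemma \ref{lem:increment} until the
  margin is at least $\tau$. Let $\rho_1,\ldots,\rho_j$ be the relative
  densities in these steps, if any. The margin is below $\tau$ before the
  last step, so
  \[
    \sum_{i<j}\log\frac1{\rho_i}\le\sum_{i<j}\frac1{\rho_i}\le1024d\tau .
  \]
  The last step has $\rho_j\ge\frac1{1024d}$, because margins never exceed
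  $1$. Multiplying the densities gives the result.
\end{proof}

\subsection{Nearly monochromatic rectangles}

A large margin is a statement about the average entry. We turn it into a
statement about almost every entry by favoring the rows and columns which
correlate with a random direction. This is a form of the Gaussian rounding
in Rothvoss's proof \cite{Rothvoss} of Lovett's theorem \cite{Lovett} on
the log-rank problem.

\begin{lemma}
  \label{lem:tilt}
  Let $M(x,y)=\ip{u_x}{w_y}$, where $|u_x|,|w_y|\le1$, and suppose that
  $\E M\ge\tau>0$. For every $L\ge1$, there is a submatrix on at least a
  $\delta=\frac15e^{-8L/\tau}$ fraction of the rows and of the columns, in
  which at most an $e^{-L}$ fraction of the entries are less than $\tau/2$.
\end{lemma}

\begin{proof}
  Let $t=4L/\tau$, let $z$ be a standard Gaussian vector, and put
  \[
    F(x)=e^{\sqrt t\ip z{u_x}-t|u_x|^2/2},\qquad
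    G(y)=e^{\sqrt t\ip z{w_y}-t|w_y|^2/2}.
  \]
  Then $\E_z[F(x)G(y)]=e^{tM(x,y)}$, while $\E_zF(x)^2$ and $\E_zG(y)^2$
  are at most $e^t$. Define
  \[
    \phi(x,y)=1-e^L\mathbf 1_{M(x,y)<\tau/2},\qquad
    Z=\E_{x,y}[F(x)G(y)\phi(x,y)] .
  \]
  By Jensen's inequality,
  $\E_zZ\ge e^{t\tau}-e^Le^{t\tau/2}=e^{4L}-e^{3L}>1$.

  Suppose that the desired submatrix does not exist. Fix $z$, and let
  $X_r=\{F>r\}$ and $Y_s=\{G>s\}$, so that
  \[
    Z=\int_0^\infty\!\!\int_0^\infty
      \E[\phi\,\mathbf 1_{X_r\times Y_s}]\,dr\,ds .
  \]
  The integrand is negative when $|X_r|\ge\delta|X|$ and
  $|Y_s|\ge\delta|Y|$, and it is always at most the density of
  $X_r\times Y_s$. The sets $X_r$ are nested; let $X^*$ be the largest one
  of size less than $\delta|X|$. The values of $r$ with $|X_r|<\delta|X|$
  then contribute at most
  $\E[F\mathbf 1_{X^*}]\,\E G\le\sqrt\delta\,\|F\|_2\|G\|_2$. The same
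  bound applies to the values of $s$ with $|Y_s|<\delta|Y|$. Hence
  $Z\le\sqrt\delta\,(\|F\|_2^2+\|G\|_2^2)$, and so
  $\E_zZ\le2\sqrt\delta\,e^t=2/\sqrt5<1$, a contradiction.
\end{proof}

We now obtain a robust form of Theorem \ref{thm:rect}. Both the lower bound
on the inner products and the linearity of $S$ and $T$ will be needed
later. For $z\ne0$, write $[z]=z/|z|$.

\begin{lemma}
  \label{lem:split}
  Let $a_x,b_y$ be as in Lemma \ref{lem:margin}, and let $1\le L\le d$.
  There are sets $X'\subset X$ and $Y'\subset Y$, each of relative size at
  least $e^{-210\sqrt{dL}}$, a sign $\sigma$, and linear maps
  $S,T:\R^d\to\R^d$, such that:
  \begin{description}
    \item[(i)] $\ip{Sa_x}{Tb_y}=\sigma\ip{a_x}{b_y}$ for all
      $(x,y)\in X'\times Y'$; and
    \item[(ii)] $\ip{[Sa_x]}{[Tb_y]}\ge\frac1{16\sqrt d}$ for all but at
      most an $e^{-L}$ fraction of these pairs.
  \end{description}
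\end{lemma}

\begin{proof}
  Apply Lemma \ref{lem:margin} with $\tau=\frac18\sqrt{L/d}$, rescale the
  $\alpha_x$ so that the resulting submatrix has $\gamma_2=1$, and then
  apply Lemma \ref{lem:tilt}. This gives $X'$ and $Y'$ of relative size at
  least
  \[
    \frac{e^{-128\sqrt{dL}}}{8192d^2}\cdot\frac{e^{-64\sqrt{dL}}}{5}
    \ge e^{-210\sqrt{dL}},
  \]
  and vectors of length at most $1$ with
  $\ip{u_x}{w_y}=\sigma\alpha_x\beta_y\ip{a_x}{b_y}$ on $X'\times Y'$. All
  but at most an $e^{-L}$ fraction of these inner products are at least
  $\tau/2\ge\frac1{16\sqrt d}$.

  From now on, $x\in X'$ and $y\in Y'$. Project the $u_x$ onto the span of
  the $w_y$, and then project the $w_y$ onto the span of the new $u_x$.
  Inner products are preserved, and lengths do not increase. Both families
  now span the same space $H$. Its dimension is the rank of the submatrix,
  so we may take $H\subset\R^d$.

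  The map $u\mapsto(\ip u{w_y})_{y\in Y'}$ is injective on $H$, and so has
  a linear left inverse $\Lambda$. Put
  $Sa=\Lambda\big((\sigma\beta_y\ip a{b_y})_{y\in Y'}\big)$. Then $S$ is
  linear and $Sa_x=u_x/\alpha_x$. In the same way, we find a linear $T$
  with $Tb_y=w_y/\beta_y$. This proves (i), which also shows that $Sa_x$
  and $Tb_y$ are nonzero. Part (ii) follows because $|u_x|,|w_y|\le1$.
\end{proof}

The first assertion of Theorem \ref{thm:rect} follows, since a small
perturbation puts the row vectors in general position without changing any
signs.

\subsection{From rectangles to Ramsey}
\label{sec:ramsey}

Call a vertex set \emph{tame} if it induces a transitive tournament or, in
the graph setting, a cograph (a graph built from single vertices by
disjoint unions and complete joins). If $A$ and $B$ are disjoint tame sets
and $\ip{a_u}{b_v}$ has constant sign on $A\times B$, then $A\cup B$ is
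tame. Cographs are perfect, so a cograph on $m$ vertices has a clique or
independent set of size at least $\sqrt m$. It therefore suffices to find
large tame sets.

We use the standard bound on sign patterns; see
\cite[Theorem 6.2.1]{Matousek}.

\begin{lemma}
  \label{lem:patterns}
  For $m\ge r\ge2$, any $m$ real polynomials of degree at most $2$ in $r$
  variables attain at most $(100m/r)^r$ sign patterns in $\{-,0,+\}^m$.
\end{lemma}

The following is the central step. Note that the factor $d^{-6d}$ appears
only once, although there are $h$ levels of splitting.

\begin{lemma}
  \label{lem:tree}
  Let $d\ge340$, let $1\le h\le d/5$ be an integer, and put
  $Q_h=e^{500h\sqrt{dh}}$. Every tournament or graph of sign rank at most
  $d$ on $n\ge Q_h$ vertices has $2^h$ disjoint nonempty vertex sets
  $W_\lambda$, each of size at least $d^{-6d}n/Q_h$, such that the union of
  any choice of tame subsets, one from each $W_\lambda$, is tame.
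\end{lemma}

\begin{proof}
  We may assume that the $a_v$ are in general position. Let $L=5h$ and
  $\delta=e^{-210\sqrt{dL}}$.

  First, we prepare a list of ways to split each vertex set $U$ with
  $|U|\ge4$. Let $s=\lceil\delta|U|/6\rceil$. As long as at least half of
  $U$ is unused, divide the unused vertices into two sets of size at least
  $|U|/6$, and apply Lemma \ref{lem:split} to them. Call a pair in
  $X'\times Y'$ \emph{bad} if it violates the inequality in (ii). By
  averaging, there are $s$-element sets $A\subset X'$ and $B\subset Y'$
  such that at most an $e^{-L}$ fraction of $A\times B$ is bad. Add $(A,B)$
  to the list, together with $\sigma,S,T$, and mark $A\cup B$ as used. The
  final list has more than $|U|/(4s)$ entries, and its sets are pairwise
  disjoint.

  Next, build a random binary tree of depth $h$, with nodes indexed by
  binary strings. Place the whole vertex set at the root. Given the set
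  $U_\nu$ at an internal node $\nu$, choose $(U_{\nu0},U_{\nu1})$ uniformly
  from its list, and denote the accompanying data by
  $\sigma_\nu,S_\nu,T_\nu$. Finally, for each leaf $\lambda$, choose a
  uniform vertex $x_\lambda\in U_\lambda$. Each choice uses fresh
  randomness. Since $\delta/6\ge e^{-472\sqrt{dh}}$, every set in the tree
  satisfies
  \begin{equation}
    \label{eq:size}
    |U_\nu|\ge(\delta/6)^hn\ge2^{h+1}n/Q_h\ge4,
  \end{equation}
  so the process is well defined.

  If a leaf $\lambda$ lies $j$ levels below $\nu$, then for every vertex
  $v$,
  \begin{equation}
    \label{eq:spread}
    \PP(x_\lambda=v\mid U_\nu)\le4^j/|U_\nu| .
  \end{equation}
  This follows by induction on $j$, because $v$ enters the appropriate
  child, which has size $s$, with probability at most $4s/|U_\nu|$.
  Consider leaves $\lambda$ below $\nu0$ and $\lambda'$ below $\nu1$. Given
  the entry chosen at $\nu$, the vertices $x_\lambda$ and $x_{\lambda'}$
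  are independent. By \eqref{eq:spread}, they form a bad pair for that
  entry with probability at most $16^he^{-5h}$. There are fewer than
  $4^h/2$ pairs of leaves, and $64<e^5$. So with probability greater than
  $1/2$, none of these pairs is bad.

  We now enlarge each $x_\lambda$ to a set. For $v\in U_\lambda$ and each
  of the $h$ proper ancestors $\nu$ of $\lambda$, put $z_\nu(v)=S_\nu a_v$
  if $\lambda$ lies below $\nu0$, and $z_\nu(v)=T_\nu b_v$ otherwise. Let
  $q=33d$. The \emph{type} of $v$ records, for each of these $h$ vectors
  $z=z_\nu(v)$, the signs of
  \[
    z(i)\quad\text{and}\quad q^2z(i)^2-j^2|z|^2
    \qquad(1\le i\le d,\ 1\le j\le q).
  \]
  Once the tree is fixed, these are $hd(q+1)$ polynomials of degree at most
  $2$ in the $2d$ coordinates of $(a_v,b_v)$. By Lemma \ref{lem:patterns},
  the number of types in $U_\lambda$ is at most
  \[
    \big(50h(q+1)\big)^{2d}\le(340d^2)^{2d}\le d^{6d}.
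  \]
  Let $W_\lambda$ consist of the vertices of $U_\lambda$ with the same type
  as $x_\lambda$. Since $x_\lambda$ is uniform in $U_\lambda$, the
  probability that $|W_\lambda|<2^{-h-1}d^{-6d}|U_\lambda|$ is at most
  $2^{-h-1}$. We may therefore fix an outcome in which no pair is bad and,
  by \eqref{eq:size}, every $W_\lambda$ has the required size.

  The type of $v$ determines each coordinate of $[z_\nu(v)]$ to within
  $1/q$. Hence $[z_\nu(v)]$ is within distance $\sqrt d/q$ of
  $[z_\nu(x_\lambda)]$ for all $v\in W_\lambda$. So if $v\in W_\lambda$ and
  $v'\in W_{\lambda'}$, with $\lambda$ below $\nu0$ and $\lambda'$ below
  $\nu1$, then
  \[
    \ip{[S_\nu a_v]}{[T_\nu b_{v'}]}
    \ge\frac1{16\sqrt d}-\frac{2\sqrt d}{q}>0 .
  \]
  By Lemma \ref{lem:split}(i), $\ip{a_v}{b_{v'}}$ has sign $\sigma_\nu$ for
  \emph{all} such $v$ and $v'$. Merging tame subsets from the leaves up to
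  the root thus preserves tameness at every node.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm:main} and
  \ref{thm:middle}]
  Increasing $d$ only enlarges the class, so after adjusting constants we
  may assume that $d$ is large. Put
  \[
    h_0=\big\lceil d^{1/3}(\log d)^{2/3}\big\rceil,\qquad
    \varepsilon=\frac13\left(500\sqrt{dh_0}+\frac{6d\log d}{h_0}\right)^{-1}.
  \]
  Then $h_0\le d/5$ and $\varepsilon=\Theta(d^{-2/3}(\log d)^{-1/3})$. We
  show by induction on $n$ that there is a tame set of size at least
  $n^\varepsilon$. The case $n=1$ is clear.

  If $2\le n<Q_{h_0}$, choose $0\le h<h_0$ with $Q_h\le n<Q_{h+1}$, where
  $Q_0=1$. Any two vertices form a tame set, and for $h\ge1$ we may take
  one vertex from each set in Lemma \ref{lem:tree}. So there is a tame set
  of size
  \begin{equation}
    \label{eq:small}
    \max\{2,2^h\}\ge e^{(h+1)/3}\ge Q_{h+1}^{\varepsilon}\ge n^\varepsilon.
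  \end{equation}
  If $n\ge Q_{h_0}$, apply Lemma \ref{lem:tree} with $h=h_0$, and use the
  induction hypothesis in each $W_\lambda$. This gives a tame set of size
  at least
  \[
    2^{h_0}\big(d^{-6d}n/Q_{h_0}\big)^\varepsilon
    =2^{h_0}e^{-h_0/3}n^\varepsilon\ge n^\varepsilon,
  \]
  which proves the lower bound in Theorem \ref{thm:main}.

  In Theorem \ref{thm:middle} we have $n\le e^d<Q_{h_0}$, so
  \eqref{eq:small} applies. The inequality $n<Q_{h+1}$ says that
  $h+1>(\log n/(500\sqrt d))^{2/3}$, and so $e^{(h+1)/3}$ is as large as
  required.
\end{proof}

\subsection{Constructions and Hilbert's inequality}
\label{sec:construction}

In this section $D$ is a large integer. For a random vector
$x\in\{\pm1\}^D$ with entropy $H(x)$, call $\Delta(x)=D\log2-H(x)$ its
\emph{deficit}. Subadditivity of entropy and Pinsker's inequality give
\begin{equation}
  \label{eq:mean}
  |\E x|^2\le2\Delta(x).
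\end{equation}
Marton's inequality \cite{Marton} states that $x$ can be coupled with a
uniform vector in $\{\pm1\}^D$ so that their expected Hamming distance is
at most $\sqrt{D\Delta(x)/2}$.

We first show that an inner product which is rarely negative must have a
large mean. The comparison of independent and correlated pairs follows the
idea of Chakrabarti and Regev \cite{ChaReg} for the Gap-Hamming problem.

\begin{lemma}
  \label{lem:anti}
  Let $x,y\in\{\pm1\}^D$ be independent, each with deficit at most
  $D/5000$, and let $4\log D\le L\le2D$. If $\PP(\ip xy<0)\le e^{-L}$, then
  $\ip{\E x}{\E y}\ge\frac14\sqrt{DL}$.
\end{lemma}

\begin{proof}
  Couple $x$ with a uniform vector $\xi$ by Marton's inequality, and
  independently couple $y$ with a uniform vector $\zeta$. Write
  $\E[x\mid\xi]=\xi+F(\xi)$ and $\E[y\mid\zeta]=\zeta+G(\zeta)$. Then
  $\E|F|^2\le\E|x-\xi|^2\le D/25$, and likewise $\E|G|^2\le D/25$.

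  Let $\rho=\sqrt{L/(2D)}\le1$, and define a new probability measure $\PP'$
  by reweighting with the density $\prod_i(1-\rho\xi_i\zeta_i)$. This
  density has second moment $(1+\rho^2)^D\le e^{L/2}$. By Cauchy-Schwarz,
  $\PP'(\ip xy<0)\le e^{-L/4}\le1/D$, and hence $\E'\ip xy\ge-1$.

  On the other hand, expanding the density gives
  \[
    \E'\ip xy=\sum_{I\subset\{1,\ldots,D\}}(-\rho)^{|I|}
    \Big\langle\E\Big[(\xi+F)\prod_{i\in I}\xi_i\Big],\,
    \E\Big[(\zeta+G)\prod_{i\in I}\zeta_i\Big]\Big\rangle .
  \]
  The empty set contributes $\ip{\E x}{\E y}$. Among the remaining terms,
  pairing $\xi$ with $\zeta$ contributes exactly $-\rho D$. By Parseval and
  Cauchy-Schwarz, pairing $\xi$ with $G$, or $F$ with $\zeta$, contributes
  at most $\rho D/5$ each, and pairing $F$ with $G$ contributes at most
  $\rho D/25$. Therefore
  \[
    \ip{\E x}{\E y}\ge\frac{\rho D}2-1=\sqrt{DL/8}-1\ge\frac14\sqrt{DL}.
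    \qedhere
  \]
\end{proof}

\begin{proof}[Proof of sharpness in Theorem \ref{thm:rect}]
  Take $D\in\{d-1,d\}$ odd. The matrix $\ip xy$, with $x,y\in\{\pm1\}^D$,
  has rank $D$ and no zero entry. Suppose that a submatrix on at least an
  $e^{-K}$ fraction of the rows and of the columns has constant sign, apart
  from at most an $e^{-L}$ fraction of its entries. Replacing each column
  $y$ by $-y$ if necessary, assume that the sign is positive. A uniform row
  and a uniform column of the submatrix have deficits at most $K$. So
  either $K>D/5000$, or Lemma \ref{lem:anti} and \eqref{eq:mean} give
  $2K\ge\frac14\sqrt{DL}$. In both cases $K=\Omega(\sqrt{dL})$.
\end{proof}

For the Ramsey problem we use a skew-symmetric form.

\begin{construction}
  \label{cons:symplectic}
  Let $D$ be even, and equip $\R^D$ with the symplectic form
  \[
    \omega(x,y)=\sum_{i=1}^{D/2}(x_{2i-1}y_{2i}-x_{2i}y_{2i-1}).
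  \]
  Assign independent uniform vectors $p_1,\ldots,p_n\in\{\pm1\}^D$ to the
  vertices $1,\ldots,n$. Call a sequence of distinct vertices
  \textbf{ascending} if $\omega(p_u,p_v)\ge0$ whenever $u$ precedes $v$.
\end{construction}

Note that $\omega(x,y)=\ip{Jx}y$ for a signed permutation matrix $J$, so
Lemma \ref{lem:anti} also holds for $\omega$. We combine it with Hilbert's
inequality \cite[Theorem 294]{HLP}, which states that real sequences
satisfy
\[
  \Big|\sum_{a\ne b}\frac{u_aw_b}{b-a}\Big|
  \le\pi\Big(\sum_au_a^2\Big)^{1/2}\Big(\sum_bw_b^2\Big)^{1/2}.
\]
Its role is to express the known fact that a long linear order cannot be
represented with a large margin \cite{ForSchSimSut}. We also use the
standard device of conditioning to reduce correlations, as in
\cite{RagTan}.

\begin{lemma}
  \label{lem:ascending}
  Let $n\ge2$, with $K=\log n\le D/60000$, and put
  $L=\max\{4\log D,\,50(K^2/D)^{1/3}\}$. With positive probability,
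  Construction \ref{cons:symplectic} has no ascending sequence of length at
  least $8e^{5L}$.
\end{lemma}

\begin{proof}
  Let $r=\lceil e^L\rceil$, $s=\lceil e^{4L}\rceil$, and
  $N=2rs\le8e^{5L}$. Consider an array of independent uniform vectors
  $x_{a,i}\in\{\pm1\}^D$, with $2r$ rows and $s$ columns. Let $\mathcal A$
  be the event that $\omega(x_{a,i},x_{b,j})\ge0$ for all $a<b$ and all
  $i,j$. The expected number of ascending sequences of length $N$ is at
  most $n^N\PP(\mathcal A)$, so it suffices to prove that
  $\PP(\mathcal A)<e^{-KN}$.

  Suppose otherwise, and condition on $\mathcal A$. The array now has
  entropy at least $N(D\log2-K)$, and its distribution is invariant under
  permuting the entries of any one row. Let $\mathcal F_i$ denote the first
  $i-1$ columns, and let $H_{a,i}=H(x_{a,i}\mid\mathcal F_i)$. The chain
  rule and subadditivity give
  \begin{equation}
    \label{eq:deficit}
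    \sum_{a,i}(D\log2-H_{a,i})\le2rsK .
  \end{equation}
  For $a\ne b$ and $i<s$, exchanging $x_{a,i}$ with $x_{a,i+1}$ bounds the
  conditional mutual information:
  \begin{equation}
    \label{eq:info}
    I(x_{a,i};x_{b,i}\mid\mathcal F_i)
    =I(x_{a,i+1};x_{b,i}\mid\mathcal F_i)\le H_{a,i}-H_{a,i+1}.
  \end{equation}
  The right side, summed over $i<s$, is at most $D$.

  Choose $i\in\{1,\ldots,s-1\}$ uniformly, reveal $\mathcal F_i$, and let
  $(y_1,\ldots,y_{2r})$ have the conditional distribution of column $i$. By
  \eqref{eq:deficit} and \eqref{eq:info}, the quantities
  $\sum_a\Delta(y_a)$ and $\sum_{a<b}I(y_a;y_b)$ have expectations at most
  $4rK$ and $4r^2D/s$. By Markov's inequality, we can fix an outcome with
  \[
    \sum_a\Delta(y_a)\le12rK,\qquad
    \sum_{a<b}I(y_a;y_b)\le\frac{12r^2D}s\le48De^{-2L}\le e^{-L}.
  \]
  In particular, at least $r$ of the $y_a$ have deficit at most
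  $12K\le D/5000$.

  For $a<b$, let $\eta$ be the probability that $\omega$ is negative on
  \emph{independent} copies of $y_a$ and $y_b$. The joint distribution of
  $(y_a,y_b)$ is supported on $\{\omega\ge0\}$, a set of measure $1-\eta$
  under the product of the marginals. Hence
  $\eta\le-\log(1-\eta)\le I(y_a;y_b)\le e^{-L}$.

  Let $z_1,\ldots,z_r$ be the means of $r$ vectors $y_a$ with deficit at
  most $12K$, in their original order. By \eqref{eq:mean} and Lemma
  \ref{lem:anti}, we have $|z_a|^2\le24K$ for all $a$, and
  $\omega(z_a,z_b)\ge\frac14\sqrt{DL}$ for all $a<b$. Also,
  $\sum_{a<b}\frac1{b-a}=\sum_{j=1}^r\frac{r-j}j\ge r(L-1)\ge rL/2$.
  Skew-symmetry, followed by Hilbert's inequality in each coordinate and
  Cauchy-Schwarz, gives
  \[
    \frac{rL\sqrt{DL}}4
    \le\sum_{a\ne b}\frac{\ip{Jz_a}{z_b}}{b-a}
    \le\pi\sum_a|z_a|^2\le24\pi rK .
  \]
  Thus $L\le(96\pi)^{2/3}(K^2/D)^{1/3}<50(K^2/D)^{1/3}$, a contradiction.
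\end{proof}

To reach larger $n$ we take lexicographic products, as in \cite{MilSchWes}.
The point to check is that the dimension does not grow with the number of
factors. Call a tournament \emph{$D$-symplectic} if it has nonzero vectors
$p_v\in\R^D$ with $\omega(p_u,p_v)>0$ for every edge $\overrightarrow{uv}$.

\begin{lemma}
  \label{lem:product}
  If $T$ is $(D+2)$-symplectic and $T_0$ is $D$-symplectic, then the
  tournament obtained by substituting a copy of $T_0$ for each vertex of
  $T$ is $(D+2)$-symplectic.
\end{lemma}

\begin{proof}
  For each vector $p$ representing a vertex of $T$, choose $p^*$ with
  $\omega(p,p^*)=1$. The $\omega$-orthogonal complement of $\{p,p^*\}$ is a
  nondegenerate symplectic space of dimension $D$, so there is a linear map
  $\iota_p$ from $\R^D$ onto it which preserves $\omega$. Replace $p$ by
  the vectors $p+\theta\iota_p(y)$, where $y$ runs over the vectors
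  representing $T_0$. Within a copy,
  \[
    \omega\big(p+\theta\iota_p(y),\,p+\theta\iota_p(y')\big)
    =\theta^2\omega(y,y').
  \]
  Between copies, the signs agree with $T$ once $\theta>0$ is small enough.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{thm:main} and
  \ref{thm:middle}]
  Both bounds are trivial for bounded $d$, so let $d$ be large. Let $D$ be
  the largest even integer with $2D+5\le d$, and let
  $n_0=\lfloor e^{D/60000}\rfloor$.

  For $2\le n\le n_0$, take the vectors from Lemma \ref{lem:ascending}.
  Perturb them so that $\omega(p_u,p_v)\ne0$ for all $u\ne v$, keeping the
  signs which were already nonzero. This defines a $D$-symplectic
  tournament, and each of its transitive subtournaments gives an ascending
  sequence for the original vectors. Their sizes are therefore at most
  \[
    \exp\Big(O\big(\log d+(\log n)^{2/3}d^{-1/3}\big)\Big).
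  \]
  In the range of Theorem \ref{thm:middle}, the second term dominates.

  For $n>n_0$, let $T_0$ be this tournament on $n_0$ vertices. Take any $n$
  vertices of its $j$-th lexicographic power, where
  $j=\lceil\log n/\log n_0\rceil=O(d^{-1}\log n)$. By Lemma
  \ref{lem:product}, the result is $(D+2)$-symplectic. The size of the
  largest transitive subtournament is multiplicative under substitution, so
  here it is at most $\exp(O(jd^{1/3}))=n^{O(d^{-2/3})}$. This is the bound
  in Theorem \ref{thm:main}. It also covers the rest of Theorem
  \ref{thm:middle}, since $d^{-2/3}\log n\le d^{-1/3}(\log n)^{2/3}$ when
  $\log n\le d$.

  For graphs, number the vertices of one of these tournaments, and join $u$
  and $v$ when $(v-u)\,\omega(p_u,p_v)>0$. This expression is symmetric and
  has rank at most $2(D+2)\le d$. Every clique and every independent set of
  the graph is transitive in the tournament, so the same bounds hold for
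  $g_d(n)$.
\end{proof}

\noindent\textbf{Remark.} Sign rank is sometimes defined with the diagonal
entries required to be negative. Our theorems hold under that convention
too. The matrices above have zero diagonal and rank less than $d$, so we
may subtract a small constant from every entry.

\subsection{Majority tournaments}
\label{sec:majority}

Suppose that $k$ voters each grade $n$ candidates on an $\ell$-point scale.
Direct each edge toward the candidate whom more voters grade strictly
higher, and settle drawn votes by a fixed numbering of the candidates. The
net vote has rank at most $k\ell$, and adding a small multiple of $v-u$
settles the draws. So the sign rank is at most $k\ell+2$. For fixed $\ell$,
Theorem \ref{thm:main} gives a transitive subtournament on
$n^{k^{-2/3-o(1)}}$ vertices.

Conversely, Construction \ref{cons:symplectic} is itself such an election,
with $\ell=4$ and $k=2D$. Number the four possible values of
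$(x_{2i-1},x_{2i})$ counterclockwise by $j=0,1,2,3$. For each $i$,
introduce four voters $m=0,1,2,3$, where voter $m$ awards the grade
$(j+m)\bmod4$. Their net vote for $y$ over $x$ is exactly
$x_{2i-1}y_{2i}-x_{2i}y_{2i-1}$, so the total net vote is $\omega(x,y)$.
Other values of $k$ are handled by adding indifferent voters. By Theorem
\ref{thm:middle} and Lemma \ref{lem:ascending}, for each fixed $\ell\ge4$
and $\sqrt k\,(\log k)^2\le\log n\le10^{-6}k$, the largest transitive
subtournament guaranteed in such an election has size
\[
  \exp\Big(\Theta\big((\log n)^{2/3}k^{-1/3}\big)\Big),
\]
where the implied constants now depend on $\ell$.

\section{Concluding remarks}

A factor of $(\log d)^{1/3}$ remains open in Theorem \ref{thm:main}. It
comes entirely from the $d^{O(d)}$ types in Lemma \ref{lem:tree}. If the
exceptions could be removed at a loss of $2^{O(d)}$, the exponent would be
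exactly of order $d^{-2/3}$, which Theorem \ref{thm:middle} suggests is the
truth.

We have not improved the lower bound of Shapira and Yuster for majorities
of $k$ unrestricted linear orders, because the net vote can then have
arbitrarily large rank. It seems plausible to us that $k^{-2/3+o(1)}$ is
the correct exponent there as well. The difficult case appears to be the
one in which almost every pair is decided by a very narrow vote.

Finally, a general semialgebraic graph is a Boolean combination of several
inequalities. It is natural to ask whether the exponent is still
$d^{-2/3+o(1)}$ for any fixed number of inequalities of rank $d$. The proof
of Lemma \ref{lem:tree} would give this, provided that Lemma
\ref{lem:split} can be made to hold for several matrices on one rectangle.

\begin{thebibliography}{99}

  \bibitem{APPRS} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v{c}i\'c, and M.
    Sharir, Crossing patterns of semi-algebraic sets, \emph{J. Combin.
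    Theory Ser. A} \textbf{111} (2005), 310--326.

  \bibitem{ChaReg} A. Chakrabarti and O. Regev, An optimal lower bound on
    the communication complexity of Gap-Hamming-Distance, \emph{SIAM J.
    Comput.} \textbf{41} (2012), 1299--1317.

  \bibitem{ErdHaj} P. Erd\H{o}s and A. Hajnal, Ramsey-type theorems,
    \emph{Discrete Appl. Math.} \textbf{25} (1989), 37--52.

  \bibitem{ErdMos} P. Erd\H{o}s and L. Moser, On the representation of
    directed graphs as unions of orderings, \emph{Publ. Math. Inst. Hungar.
    Acad. Sci.} \textbf{9} (1964), 125--132.

  \bibitem{ErdSze} P. Erd\H{o}s and G. Szekeres, A combinatorial problem in
    geometry, \emph{Compositio Math.} \textbf{2} (1935), 463--470.

  \bibitem{Forster} J. Forster, A linear lower bound on the unbounded error
    probabilistic communication complexity, \emph{J. Comput. System Sci.}
    \textbf{65} (2002), 612--625.

  \bibitem{ForSchSimSut} J. Forster, N. Schmitt, H. U. Simon, and T.
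    Suttorp, Estimating the optimal margins of embeddings in Euclidean half
    spaces, \emph{Machine Learning} \textbf{51} (2003), 263--281.

  \bibitem{GowLon} W. T. Gowers and J. Long, The length of an
    $s$-increasing sequence of $r$-tuples, \emph{Combin. Probab. Comput.}
    \textbf{30} (2021), 686--721.

  \bibitem{HLP} G. H. Hardy, J. E. Littlewood, and G. P\'olya,
    \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

  \bibitem{Loh} P.-S. Loh, Directed paths: from Ramsey to Ruzsa and
    Szemer\'edi, arXiv:1505.07312.

  \bibitem{Lovett} S. Lovett, Communication is bounded by root of rank,
    \emph{J. ACM} \textbf{63} (2016), Article 1.

  \bibitem{Marton} K. Marton, A simple proof of the blowing-up lemma,
    \emph{IEEE Trans. Inform. Theory} \textbf{32} (1986), 445--446.

  \bibitem{Matousek} J. Matou\v{s}ek, \emph{Lectures on Discrete Geometry},
    Springer, 2002.

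  \bibitem{MilSchWes} K. Milans, D. Schreiber, and D. West, Acyclic sets in
    $k$-majority tournaments, \emph{Electron. J. Combin.} \textbf{18}
    (2011), P122.

  \bibitem{Pisier} G. Pisier, Grothendieck's theorem, past and present,
    \emph{Bull. Amer. Math. Soc.} \textbf{49} (2012), 237--323.

  \bibitem{RagTan} P. Raghavendra and N. Tan, Approximating CSPs with
    global cardinality constraints using SDP hierarchies, in: \emph{Proc.
    23rd ACM-SIAM Symposium on Discrete Algorithms} (2012), 373--387.

  \bibitem{RajVeeMir} A. Rajkumar, V. Veerathu, and A. B. Mir, A theory of
    tournament representations, arXiv:2110.05188.

  \bibitem{Rothvoss} T. Rothvoss, A direct proof for Lovett's bound on the
    communication complexity of low rank matrices, arXiv:1409.6366.

  \bibitem{ShaYus} A. Shapira and R. Yuster, On Ramsey properties of
    $k$-majority tournaments, arXiv:2603.04174.

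  \bibitem{SudTom} B. Sudakov and I. Tomon, Matrix discrepancy and the
    log-rank conjecture, arXiv:2311.18524.

  \bibitem{SudTomAlg} B. Sudakov and I. Tomon, Ramsey properties of
    algebraic graphs and hypergraphs, arXiv:2103.05618.

  \bibitem{TidYu} J. Tidor and H.-H. H. Yu, Multilevel polynomial
    partitioning and semialgebraic hypergraphs: regularity, Tur\'an, and
    Zarankiewicz results, arXiv:2407.20221.

\end{thebibliography}
\end{document}
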